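\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\pfend}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{\bf Simple and $\ell$-simple lattice-ordered groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first problem in the list of Bludov, Glass, Kopytov and Medvedev asks whether an $\ell$-simple lattice-ordered group can have a non-trivial proper convex normal subgroup. We show that it can, though not if it is finitely generated. We also prove the lattice-ordered form of the theorems of Hyde--Lodha and Darbinyan--Steenbock on simple right-orderable groups:
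\medskip

\noindent{\bf Theorem:} {\it Every countable lattice-ordered group can be $\ell$-embedded in a lattice-ordered group which, as an abstract group, is simple and generated by two elements.}
\medskip

\noindent The proofs use iterated wreath products and groups of homeomorphisms of a solenoid.
\end{abstract}

\section{Introduction}

In 1952, C. G. Chehata \cite{Ch} constructed a totally ordered group that is simple as an abstract group. For a lattice-ordered group ($\ell$-group) $G$ there are three notions of simplicity. One may require that $\{1\}$ and $G$ be the only normal subgroups, the only convex normal subgroups, or the only convex normal sublattice subgroups. These are the kernels in the categories of groups, partially ordered groups and $\ell$-groups respectively. Under the last and weakest condition, $G$ is called {\it $\ell$-simple}.

Problem 1.1 of V. V. Bludov, A. M. W. Glass, V. M. Kopytov and N. Ya. Medvedev \cite{BGKM} asks whether the last two conditions are equivalent. We prove that they are not:

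\begin{theorem}\label{A}
Every countable $\ell$-group can be $\ell$-embedded in a countable $\ell$-simple $\ell$-group that has a non-trivial proper convex normal subgroup. This subgroup can be taken to be abelian.
\end{theorem}

\noindent No such example is finitely generated as an $\ell$-group. Indeed, none has a strong unit:

\begin{theorem}\label{B}
Let $G$ be an $\ell$-simple $\ell$-group with a strong unit. Then $\{1\}$ and $G$ are the only convex normal subgroups of $G$. If $G$ is not totally ordered, then every normal subgroup of $G$ is central or contains $[G,G]$.
\end{theorem}

We then consider the strongest of the three conditions. A non-trivial finitely generated totally ordered group maps onto $\Z$, and so is never simple. A. H. Rhemtulla asked whether a finitely generated right-orderable group can be simple (\cite{BGKM}, Problem 2.14). It can:

\begin{theorem}\label{C}
{\rm (Hyde--Lodha \cite{HL}; Darbinyan--Steenbock \cite{DS})} There are finitely generated simple right-orderable groups, and every countable right-orderable group can be embedded in one.
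\end{theorem}

\noindent Further examples were given by N. Matte Bon and M. Triestino \cite{MT}, and finitely presented ones by Hyde and Lodha \cite{HL2}. The lattice-orderable groups lie strictly between the orderable and the right-orderable groups. We show that Theorem \ref{C} holds for them too, with two generators:

\begin{theorem}\label{D}
Every countable $\ell$-group can be $\ell$-embedded in an $\ell$-group which, as an abstract group, is simple and generated by two elements.
\end{theorem}

\noindent Here the lattice operations are {\it not} used in generating the group. Every countable right-orderable group is a subgroup of a countable $\ell$-group, so Theorem \ref{D} implies Theorem \ref{C}. We know of no earlier example of a finitely generated simple lattice-orderable group. The groups of \cite{HL} and \cite{MT} are not closed under pointwise maxima: their break points are dyadic, whereas the maximum of $\alpha\mapsto 4\alpha-1$ and the identity breaks at $1/3$.

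Section 2 contains the background, a lemma on commutators and the proof of Theorem \ref{B}. Theorem \ref{A} is proved in Section 3. We set up a permutation representation in Section 4, construct an $\ell$-group in it in Section 5, and show in Section 6 that this $\ell$-group satisfies Theorem \ref{D}.
\medskip

Here, in outline, are the two constructions and the earlier ideas that they use.

For Theorem \ref{A} we begin with a normal subgroup $N$ whose non-identity elements are all incomparable with $1$. We form a wreath power and adjoin a shift (cf.\ P. Hall \cite{Ha}), so that small elements acquire large conjugates. The components of the wreath power are only allowed to depend on sets that $N$ leaves invariant. This keeps positive elements out of the normal closure of $N$. We then iterate. Reaching an $\ell$-simple $\ell$-group by repeatedly adjoining conjugators in permutation groups is the method of K. R. Pierce \cite{P} and Glass \cite{G08}.

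For Theorem \ref{D} we work on a compact space with a minimal flow, as in \cite{MT}. We code a countable $\ell$-group $H$ into one element $b$, in the manner of B. H. and H. Neumann \cite{NN}. Away from one point $p$, the element $b$ is locally in $H$; so $G=\langle H,b\rangle$ is a finite germ extension of the kind studied by J. Belk, J. Hyde and F. Matucci \cite{BHM}. Two things must be arranged at $p$. The group of germs there must be totally ordered, so that $G$ is a lattice. Also, $b$ must be a commutator, so that $G$ does not map onto $\Z$. We obtain both by making $b$ conjugate to its square under an element $d$ of $H$, this element being among those coded by $b$. Throughout, we use the familiar device of writing a homeomorphism as a commutator by infinite repetition (see \cite{Ma}).

\section{Background and notation}

Let $\N=\{0,1,2,\dots\}$. Maps act on the right, $f^g=g^{-1}fg$ and $[f,g]=f^{-1}f^g$. The notation $\langle U\rangle$ always means the sub{\it group} generated by $U$.

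The following facts about an $\ell$-group $G$ can be found in \cite{G99}. Put $G^+=\{g\in G:g\geq1\}$ and $|g|=g\vee g^{-1}$. Then $G=\langle G^+\rangle$, and $(g\vee1)\wedge(g^{-1}\vee1)=1$ for all $g$. If $f\wedge g=1$, then $f$ and $g$ commute. A subgroup closed under $g\mapsto g\vee1$ is a sublattice, and is called an {\it $\ell$-subgroup}. An {\it $\ell$-ideal} is a convex normal $\ell$-subgroup. The $\ell$-ideal generated by $u>1$ consists of all $g$ such that $|g|$ is at most some product of conjugates of $u$. A {\it strong unit} is an element $e\geq 1$ such that each $g\in G$ satisfies $|g|\leq e^n$ for some $n$. If $g_1,\dots,g_r$ generate $G$ as an $\ell$-group, then $|g_1|\vee\dots\vee|g_r|$ is a strong unit.

Call $U\subseteq G^+$ {\it hereditary} if $1\leq v\leq u\in U$ implies $v\in U$. By the Riesz decomposition property, $\langle U\rangle$ is then a convex $\ell$-subgroup.

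For a chain $\Omega$, let $A(\Omega)$ be the $\ell$-group of all order-preserving permutations of $\Omega$ under the pointwise order. The {\it support} of a permutation is the set of points that it moves.

\begin{theorem}\label{E}
{\rm (Holland \cite{Ho})} Every $\ell$-group can be $\ell$-embedded in some $A(\Omega)$, and every countable $\ell$-group in $A(\R)$.
\end{theorem}

The right cosets of a maximal proper convex $\ell$-subgroup $M$ of $G$ form a chain $\Omega$, and the action on them is an $\ell$-homomorphism $G\to A(\Omega)$. Such actions are called {\it primitive}. For Theorem \ref{B} we need the following part of their classification.

\begin{theorem}\label{F}
{\rm (McCleary \cite{Mc}; see \cite{G81}, Chapter 4)} If $G$ acts faithfully and primitively on $\Omega$, then one of the following holds.

{\rm (i)} $G$ is totally ordered.

{\rm (ii)} $G$ is transitive on the pairs $\alpha<\beta$ of points of $\Omega$.

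{\rm (iii)} $\Omega$ is densely ordered, and its Dedekind completion $\bar\Omega$ has an automorphism $\zeta>1$ which commutes with $G$ and has all its orbits unbounded above and below. For $\alpha\in\Omega$ and $n\in\Z$, the stabiliser $G_\alpha$ is transitive on $\Omega\cap(\alpha\zeta^n,\alpha\zeta^{n+1})$.
\end{theorem}

\subsection{Commutators}

The first step in the next proof is Higman's commutator argument \cite{Hi}. The second uses the lattice in place of any transitivity hypothesis.

\begin{lemma}\label{comm}
Let $N$ be a normal subgroup of an $\ell$-group $G$, and let
$$U_N=\{u\in G^+: u\wedge u^g=1\ \hbox{for some}\ g\in N\}.$$
Then $\langle U_N\rangle$ is an $\ell$-ideal whose derived group lies in $N$. In particular, if $G$ is $\ell$-simple and $U_N\neq\{1\}$, then $N\supseteq[G,G]$.
\end{lemma}

\pf The set $U_N$ is hereditary and closed under conjugation, so it generates an $\ell$-ideal. Suppose that $u\wedge u^g=1$ with $g\in N$, and that $1\leq x,y\leq u$. Then $x^g\wedge y=1$, so $x^g$ commutes with $y$. Since $Nx^g=Nx$, the elements $x$ and $y$ commute modulo $N$.

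Now let $u,v\in U_N$. Put $w=u\wedge v$, $u_1=uw^{-1}$ and $v_1=vw^{-1}$. By the previous paragraph, $w$ commutes modulo $N$ with both $u_1$ and $v_1$. Also $u_1\wedge v_1=1$, so $u_1$ and $v_1$ commute. Hence $u=u_1w$ and $v=v_1w$ commute modulo $N$. \pfend

This is enough for Theorem \ref{B}.
\medskip

\noindent{\it Proof of Theorem \ref{B}:} Every subgroup of a totally ordered group is a sublattice, so we may assume that $G$ is not totally ordered. Since $G$ has a strong unit, Zorn's Lemma provides a maximal proper convex $\ell$-subgroup. The resulting primitive action on a chain $\Omega$ is faithful, as $G$ is $\ell$-simple. Let $N\neq\{1\}$ be a normal subgroup. We show that $N$ is central or contains $[G,G]$, and that in either case it has an element greater than $1$. If $N$ is convex, it then contains the $\ell$-ideal generated by this element, and so equals $G$.
\medskip

\noindent\underline{Case 1}\quad $U_N\neq\{1\}$.

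By Lemma \ref{comm}, $N\supseteq[G,G]$. Take $u>1$ and $g$ with $u\wedge u^g=1$. If $u$ moves $\alpha$, then the convex hull of $\alpha\langle u\rangle$ is disjoint from its image under $g$. It therefore contains neither $\alpha g$ nor $\alpha g^{-1}$, and so lies below $\alpha|g|$. Thus $u^n\leq|g|$ for all $n$. By $\ell$-simplicity, $|g|\leq f$ for some product $f$ of (say) $r$ conjugates of $u$. Then $fu^{-r}\in[G,G]$ and $fu^{-r}\geq u>1$.
\medskip

\noindent\underline{Case 2}\quad $U_N=\{1\}$.

Let $g\in N$, $\alpha\in\Omega$ and $\beta=\alpha g$. We claim that $G_\alpha=G_\beta$. If not, then by maximality neither contains the other. Choose $y_1\in G_\beta^+\setminus G_\alpha$ and $y_2\in G_\alpha^+\setminus G_\beta$. Then $y=y_2^{-1}y_1$ satisfies $\alpha y>\alpha$ and $\beta y<\beta$. So
$$u=(y\vee1)\wedge(y^{-1}\vee1)^{g^{-1}}$$
moves $\alpha$. But $1\leq u\leq y\vee1$ and $u^g\leq y^{-1}\vee1$, whence $u\in U_N$. This contradiction proves the claim.

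As $N\neq\{1\}$, two distinct points have the same stabiliser. This excludes (ii) of Theorem \ref{F}, so (iii) holds. Fix $g\in N$. By the claim, for each $\alpha\in\Omega$ there is $n(\alpha)\in\Z$ with $\alpha g=\alpha\zeta^{n(\alpha)}$. If $\alpha<\beta<\alpha\zeta$, then $\alpha g<\beta g<\alpha g\zeta$, and so $n(\beta)=n(\alpha)$. Hence $n$ is constant on $\Omega\cap(\gamma,\gamma\zeta)$ for each $\gamma\in\bar\Omega$. Choose $\gamma<\gamma'<\gamma\zeta$. The images of $(\gamma,\gamma\zeta)$ and $(\gamma',\gamma'\zeta)$ under $\langle\zeta\rangle$ cover $\Omega$, and consecutive ones have points of $\Omega$ in common. So $n$ is constant, and $g$ is a power of $\zeta$. Therefore $N$ is central and totally ordered. \pfend

\subsection{Periodic maps}

Fix an irrational number $\theta$ with $1/10<\theta<1/9$. Let $\rho$ and $z$ be the translations of $\R$ by $\theta$ and $1$ respectively. From now on $m$ denotes a power of $2$ (possibly $1$). Let $P_m$ be the centraliser of $z^m$ in $A(\R)$, and let $P=\bigcup_mP_m$. These are $\ell$-subgroups of $A(\R)$.

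For an open interval $K\subseteq(0,1)$, we say that $g$ {\it lives on} $K$ if $g\in P_1$ and the support of $g$ is contained in $K+\Z$. If, moreover, $g>1$ and its support equals $K+\Z$, we call $g$ a {\it bump on} $K$. Since $(0,1)$ is order-isomorphic to $\R$, Theorem \ref{E} shows that every countable $\ell$-group can be $\ell$-embedded in $P_1$.

Let $H$ be a countable subgroup of $P_1$. Call $p\in\R$ {\it generic} for $H$ if each element of $H$ that fixes $p$ is the identity on a neighbourhood of $p$. The boundary of the fixed point set of a homeomorphism is closed and nowhere dense. So, by Baire's Theorem, the generic points are dense. They form an $H$-invariant set.

\section{The proof of Theorem \ref{A}}

By a {\it system} we mean a quadruple $(G,\Omega,\cB,N)$, where $\Omega$ is a non-empty chain, $G$ is a countable $\ell$-subgroup of $A(\Omega)$, and:
\medskip

(S1) $\cB$ is a countable $G$-invariant Boolean algebra of subsets of $\Omega$ which contains $\{\omega:\omega g>\omega\}$ for every $g\in G$;

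(S2) each non-empty $B\in\cB$ has finitely many images under $G$ which together cover $\Omega$;

(S3) $N$ is an abelian normal subgroup of $G$ with $N\cap G^+=\{1\}$, and $Bn=B$ for all $B\in\cB$ and $n\in N$.
\medskip

We need two examples.
\medskip

\noindent{\bf Example 1.} Order $\Omega=\Z\times\Z$ lexicographically, the second coordinate being dominant. Let $G$ consist of the maps
$$(a,r)\mapsto(a+f(r),\,r+e),$$
where $e\in\Z$ and $f:\Z\to\Z$ satisfies $f(r+2)=f(r)$. This is one of the $\ell$-groups of Scrimger \cite{Sc}. Let $\cB$ be generated by $\Z\times2\Z$, and let $N$ consist of the maps with $e=0$ and $f(0)+f(1)=0$. This is a system with $N\neq\{1\}$.
\medskip

\noindent{\bf Example 2.} Given a countable $\ell$-group $L$, let $G$ be the $\ell$-subgroup of $P_1$ generated by $\rho$, $z$ and a copy of $L$. Let $\Omega$ be the orbit of a generic point. It is dense in $\R$, so $G$ is $\ell$-embedded in $A(\Omega)$. Let $\cB$ be generated by the sets $\{\omega\in\Omega:\omega g>\omega\}$, and let $N=\{1\}$. By genericity, the members of $\cB$ are open and closed in $\Omega$. They are also $z$-invariant. Hence each non-empty member contains $\Omega\cap(K+\Z)$ for some open interval $K\neq\emptyset$, and finitely many of its images under $\langle\rho\rangle$ cover $\Omega$. This is a system in which $L$ is $\ell$-embedded.
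\medskip

We next form a wreath product of systems $(G_i,\Omega_i,\cB_i,N_i)$ ($i\in\Z$). Choose base points $o_i\in\Omega_i$. Let $\Xi$ be the set of all $\xi\in\prod_i\Omega_i$ with $\xi_i=o_i$ for all but finitely many $i$. Order $\Xi$ by comparing two sequences at the greatest index where they differ. Let $\cC_i$ be the Boolean algebra generated by the sets $\{\xi:\xi_j\in B\}$ with $j>i$ and $B\in\cB_j$, and let $\cC=\bigcup_i\cC_i$.

Let $W$ be the set of all maps $w:\Xi\to\Xi$ of the form
$$(\xi w)_i=\xi_i\,w_i(\xi)\qquad(i\in\Z),$$
where each $w_i:\Xi\to G_i$ takes finitely many values and has its fibres in $\cC_i$, and all but finitely many $w_i$ are identically $1$. The value $w_i(\xi)$ depends only on the $\xi_j$ with $j>i$, so $w$ determines its {\it components} $w_i$. Let $N_W$ consist of those $w\in W$ such that $w_i$ takes its values in $N_i$ for every $i$.

\begin{lemma}\label{wr}
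$(W,\Xi,\cC,N_W)$ is a system. The action of $G_i$ on the $i^{th}$ coordinate is an $\ell$-embedding of $G_i$ in $W$ which maps $N_i$ into $N_W$.
\end{lemma}

\pf The inverse image of $\{\xi:\xi_j\in B\}$ under $w\in W$ is the finite union
$$\bigcup_g\,\{\xi:w_j(\xi)=g\ \hbox{and}\ \xi_j\in Bg^{-1}\}.$$
So each $\cC_i$ is closed under inverse images by $w$. It follows that $W$ is closed under composition, with
\begin{equation}\label{prod}
(ww')_i(\xi)=w_i(\xi)\,w'_i(\xi w).
\end{equation}
An element of $W$ with only one non-trivial component preserves order and has an inverse of the same kind. Every element of $W$ is a product of such elements, taken in increasing order of index. Hence $W$ is a countable subgroup of $A(\Xi)$, and $\cC$ is $W$-invariant.

Let $w\in W$ and $i\in\Z$. Partition $\Xi$ into three sets, according as the greatest-indexed coordinate above $i$ that is changed by $w$ is increased, is decreased, or does not exist. By (S1) for the given systems, these sets lie in $\cC_i$. The map $w\vee1$ has the form required for membership of $W$, its $i^{th}$ component being $w_i(\xi)$, $1$ and $w_i(\xi)\vee1$ on the three sets respectively. So $W$ is an $\ell$-subgroup. Taking $i$ sufficiently small, we also get $\{\xi:\xi w>\xi\}\in\cC$. This proves (S1). The assertion about $G_i$ is clear.

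A non-empty member of $\cC$ contains a set $\{\xi:\xi_j\in B_j\ \hbox{for all}\ j\in F\}$, with $F$ finite and $\emptyset\neq B_j\in\cB_j$. Finitely many images of this set under $\prod_{j\in F}G_j$ cover $\Xi$. This proves (S2).

Let $n\in N_W$. Then $\xi$ and $\xi n$ belong to the same members of $\cC$. So $n$ leaves each member of $\cC$ invariant, and $w_i(\xi n)=w_i(\xi)$ for all $w\in W$. By (\ref{prod}), the components of elements of $N_W$ multiply pointwise, so $N_W$ is an abelian subgroup. Again by (\ref{prod}),
$$(w^{-1}nw)_i(\xi w)=w_i(\xi)^{-1}\,n_i(\xi)\,w_i(\xi)\in N_i,$$
so $N_W$ is normal. Finally, suppose that $n\neq1$. Take the greatest $i$ for which $n_i$ is non-trivial, and $\xi$ with $n_i(\xi)\neq1$. As $N_i\cap G_i^+=\{1\}$, the element $n_i(\xi)$ moves some $\omega\in\Omega_i$ down. Changing $\xi_i$ to $\omega$ does not alter $n_i(\xi)$, and gives a point that $n$ moves down. So $n\notin W^+$. This proves (S3). \pfend

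\begin{proposition}\label{step}
For each system $(G,\Omega,\cB,N)$ there are a system $(G^\sharp,\Omega^\sharp,\cB^\sharp,N^\sharp)$ and an $\ell$-embedding of $G$ in $G^\sharp$ under which $N\subseteq N^\sharp$ and the $\ell$-ideal of $G^\sharp$ generated by any $g\in G\setminus\{1\}$ contains $G$.
\end{proposition}

\pf Apply Lemma \ref{wr} with every factor equal to the given system and all base points equal. Let $\Omega^\sharp=\Xi\times\Z$, ordered lexicographically with $\Z$ dominant, and let $W$ act on the first coordinate. Define $\tau\in A(\Omega^\sharp)$ by
$$(\xi,r)\tau=(\xi',r+1),\qquad\hbox{where}\quad\xi'_{i+1}=\xi_i\quad(i\in\Z).$$
Then $\tau$ normalises $W$ and $N_W$. For $w\in W$, the element $w\tau^r$ moves every point up if $r>0$, and every point down if $r<0$. Hence $G^\sharp=W\langle\tau\rangle$ is an $\ell$-subgroup of $A(\Omega^\sharp)$. With $\cB^\sharp=\{C\times\Z:C\in\cC\}$ and $N^\sharp=N_W$, we obtain a system. Embed $G$ by its action on the coordinate $\xi_0$.

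Let $g\in G\setminus\{1\}$. By (S1) and (S2), the supports of finitely many conjugates of $|g|$ in $G$ cover $\Omega$. The join $e$ of these conjugates moves every point of $\Omega$ up. So $e^\tau$ increases the coordinate $\xi_1$ of every point of $\Omega^\sharp$, and changes no other coordinate. It therefore exceeds every element of $G$, and it lies in the $\ell$-ideal of $G^\sharp$ generated by $g$. \pfend

\noindent{\it Proof of Theorem \ref{A}:} Let $L$ be a countable $\ell$-group. Apply Lemma \ref{wr} with Example 2 at index $0$ and Example 1 at all other indices. This gives a system whose $\ell$-group $G(0)$ contains $L$ and whose normal subgroup $N(0)$ is non-trivial. Repeated application of Proposition \ref{step} gives chains $G(0)\subseteq G(1)\subseteq\cdots$ and $N(0)\subseteq N(1)\subseteq\cdots$. Let $G$ and $N$ be their unions.

Any two elements of $G$ lie in some $G(r)$, so $G$ is $\ell$-simple by the proposition. The subgroup $N$ is non-trivial, abelian and normal, and $N\cap G^+=\{1\}$. In particular $N\neq G$. Distinct elements of $N$ are incomparable, so $N$ is convex. \pfend

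\section{A permutation representation}

\subsection{The solenoid}

Let $\Sigma$ be the inverse limit of the circles $\R/m\Z$ ($m=1,2,4,\dots$). This is a compact Hausdorff abelian group containing $\R$ as a dense subgroup. For a bounded non-empty open interval $K$, let $\Sigma(K,m)$ be the set of points of $\Sigma$ whose image in $\R/m\Z$ lies in the image of $K$. We call this set a {\it box}; it meets $\R$ in $K+m\Z$. The boxes for which $K$ has rational endpoints form a countable base for the topology.

Let $\cA$ be the set of all maps $g:\xi\mapsto\xi+\delta_g(\xi)$ of $\Sigma$, where $\delta_g:\Sigma\to\R$ is continuous and, for each $\xi\in\Sigma$, the real function $\alpha\mapsto\alpha+\delta_g(\xi+\alpha)$ is strictly increasing. As $\delta_g$ is bounded, $g$ maps each coset of $\R$ bijectively onto itself. So $g$ is a homeomorphism of $\Sigma$. The formulae
$$\delta_{fg}(\xi)=\delta_f(\xi)+\delta_g(\xi f),\quad\delta_{g^{-1}}(\xi)=-\delta_g(\xi g^{-1}),\quad\delta_{f\vee g}=\max\{\delta_f,\delta_g\}$$
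show that $\cA$ is an $\ell$-group. Restriction to $\R$ is an $\ell$-embedding of $\cA$ in $A(\R)$ whose image contains $P$. We accordingly regard $P$ as an $\ell$-subgroup of $\cA$.

We say that two elements of $\cA$ {\it agree near} $\xi$ if they agree on a neighbourhood of $\xi$ in $\Sigma$. If two elements of $P_m$ agree on an interval $K$, then they agree on $\Sigma(K,m)$. So, for elements of $P$ and points of $\R$, it makes no difference whether neighbourhoods are taken in $\R$ or in $\Sigma$.

\begin{lemma}\label{gen}
Let $X$ be an $\ell$-subgroup of $\cA$ containing $\rho$, and let $Y\neq\{1\}$ be a convex $\ell$-subgroup of $X$. Then the subgroups $Y^{\rho^i}$ {\rm(}$i\in\Z${\rm)} generate $X$ as a group. In particular, $X$ is $\ell$-simple.
\end{lemma}

\pf The union of the positive cones of these subgroups is hereditary, so they generate a convex $\ell$-subgroup $Y_1$ of $X$. Take $y>1$ in $Y$. Its support in $\Sigma$ is open and non-empty, and $\theta\Z$ is dense in $\Sigma$. By compactness, the supports of finitely many of the $y^{\rho^i}$ cover $\Sigma$. Their join $e\in Y_1$ satisfies $\delta_e\geq\eta$ for some constant $\eta>0$. Then $\delta_{e^n}\geq n\eta$ for all $n\in\N$, so $e$ is a strong unit of $X$. Hence $Y_1=X$. \pfend

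\subsection{Germs}

Let $H_0$ be a countable subgroup of $P_1$, let $p$ be generic for $H_0$, and put $O=pH_0$. If $h,h'\in H_0$ and $ph=ph'$, then $h$ and $h'$ agree near $p$.

Let $\Gamma$ be a subgroup of $\cA$ that fixes $p$. We say that $f\in\cA$ has {\it type $\Gamma$} at the point $q=ph$ of $O$ (where $h\in H_0$) if $f$ agrees near $q$ with $h^{-1}\gamma h'$ for some $\gamma\in\Gamma$ and $h'\in H_0$. In that case $qf=ph'$. By the previous paragraph, $h$ and $h'$ may be replaced by any elements of $H_0$ that map $p$ to $q$ and to $qf$ respectively. Put
$$\cK(\Gamma)=\{f\in\cA:\ Of=O\ \hbox{and $f$ has type $\Gamma$ at every point of $O$}\}.$$

\begin{lemma}\label{germ}
If $\Gamma$ is totally ordered, then $\cK(\Gamma)$ is an $\ell$-subgroup of $\cA$ containing $H_0$.
\end{lemma}

\pf Clearly $H_0\subseteq\cK(\Gamma)$. Let $f,f'\in\cK(\Gamma)$ and $q=ph\in O$. Suppose that $f$ agrees with $h^{-1}\gamma h'$ near $q$, and that $f'$ agrees with $(h')^{-1}\gamma'h''$ near $qf$. Then $ff'$ agrees with $h^{-1}\gamma\gamma'h''$ near $q$, and $f^{-1}$ agrees with $(h')^{-1}\gamma^{-1}h$ near $qf$. So $\cK(\Gamma)$ is a subgroup.

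If $qf\neq q$, then $\delta_f$ has constant sign near $q$. If $qf=q$, we may take $h'=h$, and $h^{-1}\gamma h$ is comparable with $1$. In both cases $f\vee1$ agrees near $q$ with $f$ or with $1$, and so has type $\Gamma$ at $q$. Since $\alpha(f\vee1)\in\{\alpha,\alpha f\}$ for all $\alpha\in\R$, we also have $O(f\vee1)=O$. \pfend

\section{Construction of the $\ell$-group}

Fix a countable $\ell$-group $L$, regarded as an $\ell$-subgroup of $P_1$. The goal of this section is an $\ell$-subgroup $G$ of $\cA$ that contains $L$ and is generated, as a group, by periodic maps and one further element. All infinite products below have factors with pairwise disjoint supports.

\subsection{The periodic part}

Let $E=(0,1/10)$ and let $v$ be a bump on $E$. Choose a non-empty open interval $I$ with closure $\bar I\subseteq E$ and $Iv\cap I=\emptyset$. Let $t$ be a bump on $I$, and put $u=\prod_{i\geq0}t^{v^i}$. Then $u$ lives on $E$ and
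\begin{equation}\label{t}
t=u\,(u^v)^{-1}.
\end{equation}
Let $S=\langle\rho,t,z\rangle\subseteq P_1$.

\begin{lemma}\label{compress}
For each non-empty open interval $K\subseteq\R$ there is $s\in S$ with $\bar Is\subseteq K$.
\end{lemma}

\pf The group $S$ contains a dense set of translations. So some conjugate of $t$ by a small translation in $S$ moves the left endpoint of $I$ up and fixes the right endpoint. This maps $\bar I$ to a shorter interval, which a translation in $S$ carries into $I$. A high power of $t$ then makes it shorter than $K$, and a further translation carries it into $K$. \pfend

Choose $\alpha_0\in I$ and let $J_0=(\alpha_0,\alpha_0t)$. Fix an order-isomorphism between $J_0$ and $\R$, and let $y_\lambda$ be the element living on $J_0$ that corresponds to translation by $\lambda$. Put
$$x=\prod_{i\in\Z}(y_{2^{-i}})^{t^i}.$$
Then $x>1$, $x$ lives on $I$, and $x^t=x^2$. Since $x$ fixes all the points $\alpha_0t^i$, we have, for $i,j,l\in\Z$,
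\begin{equation}\label{sign}
\hbox{$t^ix^lt^{-j}\geq1$ if $i>j$, or if $i=j$ and $l\geq0$;\quad $t^ix^lt^{-j}\leq1$ otherwise.}
\end{equation}

By Lemma \ref{compress}, there is $s\in S$ such that $J_1=Is$ satisfies $J_1\subseteq J_0$ and $J_1x\cap J_1=\emptyset$. Then $k=t^s$ is a bump on $J_1$. Choose a non-empty open interval $J_2\subseteq J_1$ with $J_2k\cap J_2=\emptyset$. For $h$ living on $J_2$, define
$$h^*=\prod_{i\geq0}h^{k^i},\qquad h^{**}=\prod_{i\in\Z}(h^*)^{t^i},\qquad x_h=h^{**}\,x\,(h^{**})^{-1}.$$
Here $h^*$ lives on $J_1$, while $h^{**}$ and $x_h$ live on $I$. Since $h^{**}$ commutes with $t$, we have
\begin{equation}\label{xh}
h=h^*\big((h^*)^k\big)^{-1}\qquad\hbox{and}\qquad(x_h)^t=(x_h)^2.
\end{equation}

Let $H_0$ be the $\ell$-subgroup of $P_1$ generated by $L$, $S$, $u$, $v$ and $x$. It is countable. Let $D=(2/5,1/2)$, choose $p\in D$ generic for $H_0$, and put $O=pH_0$. The elements $t$ and $k$ show that the endpoints of the intervals $I+j$ and $J_1+j$ ($j\in\Z$) are not generic. So none of these endpoints lies in $O$.

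By Lemma \ref{compress}, there are $s_n\in S$ ($n\in\N$) such that the intervals $I_n=Is_n$ have pairwise disjoint closures, lie in $D$ to the right of $p$, and converge to $p$. Put
$$t_n=t^{s_n}\qquad\hbox{and}\qquad d=\prod_{n\in\N}t_n.$$
Then $d\in P_1$, $d>1$ and $pd=p$. By Lemma \ref{germ}, $\cK_0=\cK(\langle d\rangle)\cap P$ is an $\ell$-subgroup of $P$.

\begin{lemma}\label{H}
There is a countable $\ell$-subgroup $H$ of $\cK_0$, containing $H_0$ and $d$, such that:

{\rm (H1)} if $f\in\cA$ agrees near each point of $\Sigma$ with some element of $H$, then $f\in H$;

{\rm (H2)} if $h\in H$ lives on $J_2$, then $h^*,h^{**}\in H$.
\end{lemma}

\pf Near each point of $\R\setminus(p+\Z)$, the element $d$ agrees with an element of $H_0$. It fixes each point $p+j=pz^j$, and has type $\langle d\rangle$ there because $d=z^{-j}dz^j$. So $d\in\cK_0$.

Suppose that $h\in\cK_0$ lives on $J_2$. Near each real point other than the endpoints of the intervals $J_1+j$, the element $h^*$ agrees with a finite product of conjugates $h^{k^i}\in\cK_0$. These endpoints are fixed by $h^*$ and are not in $O$. So $h^*\in\cK_0$. The same argument, with $I$ in place of $J_1$, now gives $h^{**}\in\cK_0$.

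Next let $Y$ be a countable subgroup of $\cK_0$, and let $f\in\cA$ agree near each point of $\Sigma$ with an element of $Y$. By compactness, $f$ is specified by finitely many boxes with rational endpoints and finitely many elements of $Y$. So there are only countably many such $f$, and each is periodic. Each also lies in $\cK(\langle d\rangle)$.

Starting from $H_0\cup\{d\}$, we may therefore form an ascending sequence of countable subsets of $\cK_0$ by repeating three steps in turn: generate an $\ell$-subgroup, adjoin the elements required by (H1), and adjoin those required by (H2). Let $H$ be the union. It satisfies (H2), and satisfies (H1) by compactness. \pfend

If $g$ lives on $I$, let $g_{[m]}\in P_m$ agree with $g$ on $I+m\Z$ and be the identity elsewhere on $\R$. The map $g\mapsto g_{[m]}$ is a homomorphism. If $m$ divides $m'$, then $g_{[m]}$ is a product of conjugates of $g_{[m']}$ by powers of $z$. By (H1), $g\in H$ implies $g_{[m]}\in H$.

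Let $C$ be the set of elements of $H$ whose support in $\R$ is contained in $J_2+\Z$, and let $C_1=C\cap P_1$. Then $C$ and $C_1$ are convex $\ell$-subgroups of $H$ and $H\cap P_1$ respectively. Both are non-trivial by Lemma \ref{compress}.

\begin{lemma}\label{Hgen}
The group $H$ is generated by the conjugates under $\langle\rho,z\rangle$ of the elements $h_{[m]}$ {\rm(}$h\in C_1$; $m=1,2,4,\dots${\rm)}. Moreover, there are $h_1,\dots,h_r\in C_1$ with $z\in\langle\rho,h_1,\dots,h_r\rangle$.
\end{lemma}

\pf Let $f\in C\cap P_m$. For $0\leq j<m$, let $f_j$ be the element that lives on $J_2$ and agrees with $f^{z^{-j}}$ on $J_2$. Near each point of $\Sigma$ it agrees with $1$ or with a conjugate of $f$ by a power of $z$. So $f_j\in C_1$ by (H1). Also
$$f=\prod_{0\leq j<m}\big((f_j)_{[m]}\big)^{z^j}.$$
The first assertion now follows from Lemma \ref{gen} applied to $H$ and $C$. The second follows from the same lemma applied to $H\cap P_1$ and $C_1$. \pfend

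\subsection{The element $b$}

Put $h_0=1$, and extend $h_0,h_1,\dots,h_r$ to a sequence $(h_n)_{n\in\N}$ in $C_1$ in which every element of $C_1$ occurs infinitely often. Let $m_n=1$ for $n\leq r$, and $m_n=2^n$ for $n>r$. Define
$$b_n=\big((x_{h_n})_{[m_n]}\big)^{s_n}\in H\qquad\hbox{and}\qquad b=\prod_{n\in\N}b_n.$$
The support of $b_n$ in $\Sigma$ lies in $\Sigma(I_n,m_n)$. These boxes are pairwise disjoint, and $|\delta_{b_n}|$ is bounded by the length of $I_n$. So $\sum_n\delta_{b_n}$ converges uniformly. The boxes meet each coset of $\R$ in disjoint intervals; $b$ maps each of these increasingly onto itself and fixes all other points. Hence $b\in\cA$, and $pb=p$.

Every neighbourhood of $p$ in $\Sigma$ contains all but finitely many of the boxes $\Sigma(I_n,m_n)$. Thus
\begin{equation}\label{local}
\hbox{near each point of $\Sigma\setminus\{p\}$, $b$ agrees with an element of $H$.}
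\end{equation}
By (\ref{xh}),
\begin{equation}\label{bd}
(b_n)^{t_n}=b_n^2\quad(n\in\N),\qquad\hbox{and so}\qquad b^d=b^2.
\end{equation}

Let $\Gamma=\langle b,d\rangle$. This group fixes $p$.

\begin{lemma}\label{total}
$\Gamma$ is totally ordered.
\end{lemma}

\pf By (\ref{bd}), each element of $\Gamma$ has the form $\gamma=d^ib^ld^{-j}$ with $i,j\in\N$ and $l\in\Z$. It fixes all real points outside the intervals $I_n+a$ ($n\in\N$, $a\in\Z$). Recall that $h_n^{**}$ commutes with $t$. So the restriction of $\gamma$ to $I_n+a$ is conjugate, by an order-isomorphism, to the restriction to $I$ of $t^ix^lt^{-j}$ if $m_n$ divides $a$, and of $t^{i-j}$ otherwise. By (\ref{sign}), $\gamma\geq1$ or $\gamma\leq1$. \pfend

For $f\in\cA$, let $\Sing(f)$ be the set of points of $\Sigma$ near which $f$ agrees with no element of $H$. Define
$$G=\{f\in\cK(\Gamma):\ \Sing(f)\ \hbox{is a finite subset of}\ O\}.$$

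\begin{proposition}\label{G}
$G$ is an $\ell$-subgroup of $\cA$, and $G=\langle H,b\rangle$.
\end{proposition}

\pf By Lemmas \ref{germ} and \ref{total}, $\cK(\Gamma)$ is an $\ell$-subgroup of $\cA$. Since $H$ is an $\ell$-subgroup,
$$\Sing(fg)\subseteq\Sing(f)\cup\Sing(g)f^{-1},$$
$$\Sing(f^{-1})=\Sing(f)f\qquad\hbox{and}\qquad\Sing(f\vee1)\subseteq\Sing(f).$$
So $G$ is an $\ell$-subgroup. It contains $H$, since $H\subseteq\cK(\langle d\rangle)\subseteq\cK(\Gamma)$. The element $b$ fixes $p$ and has type $\Gamma$ there, so $b\in G$ by (\ref{local}). Note also that $\Sing(\gamma)\subseteq\{p\}$ for all $\gamma\in\Gamma$.

We show that each $f\in G$ lies in $\langle H,b\rangle$, by induction on the size of $\Sing(f)$. If $\Sing(f)=\emptyset$, then $f\in H$ by (H1). Otherwise take $q=ph\in\Sing(f)$ with $h\in H_0$. Near $q$, the element $f$ agrees with $h^{-1}\gamma h'$ for some $\gamma\in\Gamma$ and $h'\in H_0$. Put $w=h^{-1}\gamma^{-1}h\in\langle H,b\rangle$. Then $qw=q$, $\Sing(w)\subseteq\{q\}$, and $wf$ agrees with $h^{-1}h'\in H$ near $q$. Hence
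$$\Sing(wf)\subseteq\big(\Sing(f)\setminus\{q\}\big)w^{-1}.$$
By induction $wf\in\langle H,b\rangle$, and so $f\in\langle H,b\rangle$. \pfend

\section{The proof of Theorem \ref{D}}

\pf We keep the notation of Section 5. By Proposition \ref{G}, $G$ is an $\ell$-group which has $L$ as an $\ell$-subgroup. Put
$$c=u\cdot v^{\rho^{-1}}\cdot b\qquad\hbox{and}\qquad X=\langle\rho,c\rangle\subseteq G.$$
We prove that $G=X=[X,X]$, and then that $G$ is simple.
\medskip

\noindent\underline{Step 1}\quad {\it $X$ contains $t$, $k$ and all the $b_n$.}

The three factors of $c$ have their supports in $\R$ inside $E+\Z$, $E-\theta+\Z$ and $D+\Z$ respectively. Those of $c^\rho=u^\rho\cdot v\cdot b^\rho$ have theirs inside $E+\theta+\Z$, $E+\Z$ and $D+\theta+\Z$. The five intervals $E-\theta$, $E$, $E+\theta$, $D$, $D+\theta$ are pairwise disjoint modulo $1$. So conjugating $c$ by $c^\rho$ replaces the factor $u$ by $u^v$ and leaves the other two unchanged. By (\ref{t}),
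$$c\,\big(c^{\,c^\rho}\big)^{-1}=u\,(u^v)^{-1}=t.$$
Thus $t\in X$. Since $z$ is central in $P_1$, conjugation of $P_1$ by any element of $S$ is also effected by an element of $\langle\rho,t\rangle\subseteq X$. Hence $k\in X$ and $t_n\in X$ for all $n$. Now $t_n$ commutes with $u$, with $v^{\rho^{-1}}$, and with $b_j$ for $j\neq n$. By (\ref{bd}),
$$[c,t_n]=[b_n,t_n]=b_n.$$

\noindent\underline{Step 2}\quad {\it If $h\in C_1$ and $(x_h)_{[m]},\,x_{[m]}\in X$, then $h_{[m]}\in[X,X]$.}

Let $\alpha\in J_1$. Then $\alpha h^{**}=\alpha h^*\in J_1$. So $\alpha h^{**}x$ lies in $J_0\setminus J_1$, where $h^{**}$ is the identity. Hence
$$\alpha\,x_hx^{-1}=\alpha\,h^{**}x(h^{**})^{-1}x^{-1}=\alpha h^*.$$
It follows that $f=(x_h)_{[m]}(x_{[m]})^{-1}\in X$ agrees with $g=(h^*)_{[m]}$ on $J_1+\Z$. This set is $g$-invariant and is the support of $k$. So $g^{-1}f$ commutes with $k$. By (\ref{xh}),
$$fk^{-1}f^{-1}k=gk^{-1}g^{-1}k=g\,(g^k)^{-1}=h_{[m]}.$$

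\noindent\underline{Step 3}\quad {\it $G=X=[X,X]$.}

For $n\leq r$ we have $b_n=(x_{h_n})^{s_n}\in P_1$, so $x_{h_n}\in X$ by Step 1. In particular $x=x_{h_0}\in X$. Step 2 with $m=1$ gives $h_1,\dots,h_r\in X$. Hence $z\in X$ by Lemma \ref{Hgen}, and so $S\subseteq X$.

Therefore $(x_{h_n})_{[m_n]}=s_nb_ns_n^{-1}\in X$ for every $n$. Each $h\in C_1$ occurs as $h_n$ with $m_n$ arbitrarily large. Taking products of conjugates by powers of $z$, we obtain $(x_h)_{[m]}\in X$ for all $h\in C_1$ and all $m$. This includes $x_{[m]}$, which is the case $h=1$. By Step 2 and Lemma \ref{Hgen}, $H\subseteq[X,X]$. Consequently $b=(u\,v^{\rho^{-1}})^{-1}c\in X$. As $d\in H$, (\ref{bd}) gives $b=[b,d]\in[X,X]$. By Proposition \ref{G}, $G=X=[X,X]$.
\medskip

\noindent\underline{Step 4}\quad {\it $G$ is simple.}

Let $N$ be a normal subgroup of $G$ and let $1\neq g\in N$. As $\Sigma$ is Hausdorff, there is a box $V=\Sigma(K,m)$ with $Vg\cap V=\emptyset$. By Lemma \ref{compress}, $Is'\subseteq K$ for some $s'\in S$. Then $w=(t_{[m]})^{s'}\in G$ is greater than $1$ and has its support in $V$. So $w\wedge w^g=1$, and $U_N\neq\{1\}$. By Lemma \ref{gen}, $G$ is $\ell$-simple. Lemma \ref{comm} and Step 3 now give $N\supseteq[G,G]=G$.

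Thus $G=\langle\rho,c\rangle$ is a simple group. \pfend

\end{document}
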